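\documentclass[10pt]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb, hyperref}
\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lmm}[thrm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Mod}[1]{\ (\mathrm{mod}\ #1)}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bn}{\mathbf{n}}
\begin{document}
\title{Primes in thin sets with restricted digits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
For a large base $q$, we give an asymptotic formula for the number of primes whose digits all lie in a given interval of length $q^{1/\sqrt{2}+\epsilon}$, and the correct order of magnitude for intervals of length $q^{11/16+\epsilon}$. The previous exponents were $3/4$ and $57/80$. Both results come from a Type II estimate which, for such a set of size $X^{1-\alpha}$ with $1/4<\alpha<1/3$, passes the usual barrier at $X^{1-2\alpha}$.
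\end{abstract}
\maketitle

\section{Introduction}
Fix a base $q\ge 3$, let $\cD_0,\dots,\cD_{k-1}\subseteq\{0,\dots,q-1\}$, and put
\[X=q^k,\qquad \cA=\Bigl\{\sum_{0\le i<k}n_iq^i:\ n_i\in\cD_i\Bigr\}.\]
The main case to have in mind is that every $\cD_i$ is the same interval, of length $q^{1-\alpha}$, so that $\cA$ has $X^{1-\alpha}$ elements. One expects $\cA$ to contain primes for any $\alpha<1$ if there is no local obstruction. We are interested in how thin $\cA$ can be made while still proving this.

Integers with restricted digits were shown to be well distributed in progressions by Erd\H{o}s, Mauduit and S\'ark\"ozy \cite{EMS} and Konyagin \cite{Konyagin}, and to contain almost primes by Dartyge and Mauduit \cite{DM}. Other digital conditions on primes were treated by Mauduit and Rivat \cite{MR}, Bourgain \cite{Bourgain} and Swaenepoel \cite{Swaenepoel}. The first primes with restricted digits were found by Maynard \cite{MaynardLarge}, who obtained an asymptotic formula in large bases when an interval of digits is removed and at least $q^{4/5+\epsilon}$ digits remain. In \cite[Theorem 1.2]{MaynardTen} and the remarks after it, he reduced the exponent to $3/4+\epsilon$ for an asymptotic formula and to $57/80=0.7125$ for the order of magnitude, for intervals at an end of $\{0,\dots,q-1\}$. Later papers such as \cite{LS,Nath} address finer questions about one missing digit, and we know of no improvement of these two exponents.

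The exponent $3/4$ marks a general obstacle. It is what the method of \cite{MaynardLarge} gives under the Generalized Riemann Hypothesis. Moreover, for a set with $X^{1-\alpha}$ elements, Ford and Maynard \cite[Section 2.4]{FM} describe a natural barrier to estimating Type II sums whose shorter variable exceeds $X^{1-2\alpha}$, and by \cite[Theorem 2.2]{FM} the Type I and Type II estimates within this barrier do not imply an asymptotic formula once $\alpha>1/4$. Asymptotic formulae in thinner sets, as in Heath-Brown's theorem on $x^3+2y^3$ \cite{HB}, typically depend on multiplicative structure. We show that digital structure is also enough to pass the barrier. Write
\[\kappa=\frac{q}{\phi(q)}\cdot\frac{\#\{d\in\cD_0:(d,q)=1\}}{\#\cD_0}.\]

\begin{thrm}\label{thrm:Asymptotic}
Suppose that each $\cD_i$ is an interval of at least $q^{1/\sqrt{2}}(3+\log q)$ digits. Then for every $A>0$,
\[\sum_{n\in\cA}\Lambda(n)=\kappa\,\#\cA+O_A\Bigl(\frac{\#\cA}{(\log X)^A}\Bigr).\]
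\end{thrm}
Since $1/\sqrt2=0.7071\ldots$, this is an asymptotic formula in sets thinner than those in which \cite{MaynardTen} finds any primes. With a sieve we can go further.

\begin{thrm}\label{thrm:Lower}
Suppose that each $\cD_i$ is an interval of at least $q^{11/16}(3+\log q)$ digits. Then for $k$ sufficiently large in terms of $q$,
\[\frac{\kappa\,\#\cA}{5\log X}\le\#\{p\in\cA\}\ll\frac{\#\cA}{\log X}.\]
\end{thrm}
By inclusion-exclusion an interval of this length contains an integer coprime to $q$. Hence $\kappa>0$, and there are infinitely many primes with all their digits in any such interval.

Both theorems are uniform in the choice of the $\cD_i$. Taking $q$ to be a power of a given base therefore yields results in that base. For example, if we cut a decimal expansion into blocks of $1000$ digits, we may prescribe the leading $309$ digits of every block arbitrarily, and there will be primes with these digits as soon as the number of blocks is large. (The positions in \cite{Bourgain,Swaenepoel} are arbitrary, but the proportion prescribed is much smaller.)

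The exponent $11/16$ has been chosen so that the sieve integrals can be checked by hand. We expect that a decomposition like that of Jia \cite{Jia} would bring it below $19/28$, but we have not verified this. The method cannot pass $2/3$, and it does not address the conjecture in \cite{MaynardLarge} that one digit may be excluded in every base $q\ge3$.

The proofs use only a Fourier property of intervals. We say that a set $\cD\subseteq\{0,\dots,q-1\}$ is \emph{$\alpha$-admissible} if it contains two consecutive integers and
\begin{equation}\label{eq:Admissible}
\sup_{\theta\in\mathbb{R}}\sum_{0\le a<q}\Bigl|\frac{1}{\#\cD}\sum_{d\in\cD}e\Bigl(d\Bigl(\theta+\frac aq\Bigr)\Bigr)\Bigr|<q^{\alpha}.
\end{equation}
For an interval of $D$ digits, the summand is at most $\min(1,(2D\|\theta+a/q\|)^{-1})$, so the left side is at most $2+(q/D)\sum_{j\le q/2}1/j<(q/D)(3+\log q)$. Thus intervals of at least $q^{1-\alpha}(3+\log q)$ digits are $\alpha$-admissible.

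Let $\nu$ be the function of period $X$ which equals $(X/\#\cA)\mathbf{1}_{\cA}$ on $[0,X)$. Let $\cK_H(\theta)=\sum_{|b|<H}(1-|b|/H)e(b\theta)\ge0$ be the Fej\'er kernel. For a power $H$ of $q$ with $H^2\le X$, we compare $\nu$ with its average
\[\nu^\flat(n)=\frac HX\sum_{\substack{0\le n'<X\\ n'\equiv n\Mod{H}}}\nu(n')\,\cK_H\Bigl(\frac{n-n'}{X}\Bigr),\]
which records only the distribution of $\cA$ modulo $H$ and in intervals of length about $X/H$.

\begin{thrm}\label{thrm:Bilinear}
Let $0<\alpha\le1/3$, suppose that every $\cD_i$ is $\alpha$-admissible, and put
\[\beta=1-\frac{\alpha(1-\alpha)}{1-2\alpha}=1-2\alpha+\frac{\alpha(1-3\alpha)}{1-2\alpha}.\]
Given $A>0$, let $B$ be a sufficiently large constant, $H=q^{\lceil B\log k\rceil}$, and $w=\nu-\nu^\flat$. Then
\begin{equation}\label{eq:TypeI}
\sum_{m\le X^{1-\alpha}}\max_{y\le X/m}\Bigl|\sum_{n\le y}w(mn)\Bigr|\ll_A\frac{X}{(\log X)^A}.
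\end{equation}
Moreover, if $MN=X$ and $X^{\alpha}\le\min(M,N)\le X^{\beta}$, then for any complex coefficients with $|a_m|\le\tau(m)^A$ and $|b_n|\le\tau(n)^A$,
\begin{equation}\label{eq:TypeII}
\sum_{m\le2M}\sum_{n\le2N}a_mb_nw(mn)\ll_A\frac{X}{(\log X)^A}.
\end{equation}
\end{thrm}
We have $\beta\ge1/2$ precisely when $\alpha\le1-1/\sqrt2$. In that case \eqref{eq:TypeII} holds for all $X^\alpha\le N\le X^{1-\alpha}$, which is the largest range one could hope for in a set of size about $X^{1-\alpha}$.

\section{Notation}
As usual $e(x)=e^{2\pi ix}$, $\|x\|$ is the distance from $x$ to $\mathbb{Z}$, $\tau$ is the divisor function, and $t\sim T$ means $T\le t<2T$. A sum over $n\le N$ is over positive integers, and $p,p_1,p_2,\dots$ are primes. Implied constants may depend on $q$, on $\alpha$, and on fixed parameters such as $\epsilon$, $A$ and $B$. They never depend on $k$ or on the choice of the $\cD_i$. We always take $k$ to be large.

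For an integer $Y$ we put $\Theta_Y=\{a/Y:0\le a<Y\}$. A function $\Phi$ of period $Y$ has the expansion $\Phi(n)=\sum_{\theta\in\Theta_Y}\hat\Phi(\theta)e(n\theta)$, where $\hat\Phi(\theta)=Y^{-1}\sum_{0\le n<Y}\Phi(n)e(-n\theta)$. Writing $\nu_i=(q/\#\cD_i)\mathbf{1}_{\cD_i}$, we have $\nu(n)=\prod_{i<k}\nu_i(n_i)$, where the $n_i$ are the digits of $n$ modulo $X$. Hence $|\hat\nu|=F_X$, where for real $Y\ge1$
\[F_Y(\theta)=\prod_{\substack{i\ge0\\ q^i<Y}}f_i(q^i\theta),\qquad f_i(\theta)=\Bigl|\frac1{\#\cD_i}\sum_{d\in\cD_i}e(d\theta)\Bigr|.\]
So that this is always defined, we set $\cD_i=\cD_0$ for $i\ge k$. From now on all the $\cD_i$ are $\alpha$-admissible for a fixed $\alpha\le1/3$.

\section{Outline}
The main task is to prove \eqref{eq:TypeII}. Suppose that $\#\cA\approx X^{1-\alpha}$ and $N\le M$. If we remove $a_m$ by Cauchy's inequality, we have to count, for given $n_1$ and $n_2$, the $m\le M$ with $mn_1,mn_2\in\cA$. The expected count is $MX^{-2\alpha}$, which is less than $1$ when $N>X^{1-2\alpha}$. This is the barrier described above.

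We first confine $n$ to an interval of length $R$. The digits of $mn$ above $Y=MR$ are then essentially independent of $n$. This is the carry property of Mauduit and Rivat \cite{MR,MRShapiro}, who use it to cancel the leading digits of a unimodular function. For a sparse set they do not cancel. Instead they form a non-negative weight on $m$, which we keep on both sides of Cauchy's inequality. The condition on the leading digits is then imposed once rather than twice, and the expected count rises to $M(XY)^{-\alpha}$. The diagonal terms require $R\ge Y^\alpha$, so we take $Y=M^{1/(1-\alpha)}$, and the count exceeds $1$ exactly when $N<X^\beta$.

To realize this gain we need a bound for the resulting Fourier sums which loses no power of $X$. It takes the form of a large sieve inequality for the second moment
\[\sum_{t\sim T}\Bigl(\sum_{0\le a<t}F_Y\Bigl(\frac at\Bigr)\Bigr)^2.\]
This counts points in a family of lattices in $\mathbb{R}^3$. As in \cite{MaynardTen}, the difficulty comes from lattices whose short vectors lie on a line or in a plane. We control these by following the lattices as digits are added, with a pair of coupled inequalities of the kind introduced by Eskin, Margulis and Mozes \cite{EMM} and used for self-similar measures by Khalil \cite{Khalil}.

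The outcome is a bound $X^{1+\epsilon}$ for the bilinear sum, which by itself is trivial. However, the argument uses only a majorant for the Fourier coefficients, and we may take this to be roughly $F_X^{1-\delta}$. It therefore saves a power of $X$ on the frequencies where $F_{X^{1/2}}$ is smaller than a small negative power of $X$. We select these frequencies with a trigonometric polynomial of low degree, so as not to disturb the leading digits. The frequencies which remain are few enough to be treated one at a time, as in \cite{MaynardLarge}.

\section{Exponential sums}
For each $\theta\in\Theta_X$ we use Dirichlet's theorem to fix coprime integers $a,d$ with
\begin{equation}\label{eq:Dirichlet}
\theta=\frac ad+\xi,\qquad 1\le d\le X^{1/2},\qquad|\xi|\le\frac1{dX^{1/2}}.
\end{equation}
We put $Q(\theta)=d(1+X|\xi|)$, so that $1\le Q(\theta)\le2X^{1/2}$. The two lemmas of this section are classical.

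\begin{lmm}\label{lmm:Linear}
For $\theta\in\Theta_X$ and $1\le M\le2X$ we have
\[\sum_{m\le M}\min\Bigl(\frac Xm,\frac1{\|m\theta\|}\Bigr)\ll\Bigl(\frac X{Q(\theta)}+M\Bigr)\log X.\]
\end{lmm}
\begin{proof}
By \cite[Chapter 25]{Davenport} the sum is $\ll(X/d'+M+d')\log(2d'M)$ whenever $(a',d')=1$ and $|\theta-a'/d'|\le1/d'^2$. If $X|\xi|\le1$ we take $d'=d$. Otherwise, choose a reduced fraction with $d'\le2/(d|\xi|)$ and $|\theta-a'/d'|\le d|\xi|/(2d')$. It differs from $a/d$, and $d^2|\xi|\le1$, so $1/(dd')\le|\xi|+1/(2dd')$. Hence $d'\asymp1/(d|\xi|)\asymp X/Q(\theta)$. In both cases the result follows from $Q(\theta)\ll X/Q(\theta)$.
\end{proof}

\begin{lmm}\label{lmm:OneFrequency}
Let $MN=X$, $1\le N\le M$, $|a_m|\le\tau(m)^A$ and $|b_n|\le\tau(n)^A$. There is a constant $C=C(A)\ge1$ such that for $\theta\in\Theta_X$
\[\sum_{m\le2M}\sum_{n\le2N}a_mb_ne(mn\theta)\ll X(\log X)^C\bigl(N^{-1/2}+Q(\theta)^{-1/2}\bigr).\]
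\end{lmm}
\begin{proof}
By Cauchy's inequality the square of the sum is
\[\ll\sum_m|a_m|^2\sum_n|b_n|^2\Bigl(M+\sum_{h\le2N}\min\bigl(M,\|h\theta\|^{-1}\bigr)\Bigr).\]
Now apply Lemma \ref{lmm:Linear}, noting that $M\le2X/h$.
\end{proof}

\section{Fourier analysis}
We work with a majorant of $F_Y$. For small $\delta>0$ put $g_i=\max(f_i,\delta)^{1-\delta}$. This tends to $f_i$ uniformly as $\delta\to0$. There are finitely many sets of digits and the inequality \eqref{eq:Admissible} is strict, so we can fix $\delta>0$ and $0<\sigma<\alpha$, depending only on $q$ and $\alpha$, such that
\[\lambda_i:=\sup_\theta\sum_{0\le a<q}g_i\Bigl(\theta+\frac aq\Bigr)\le q^{\sigma}\]
for all $i$. We have $f_i\le f_i^{1-\delta}\le g_i$ and $\delta\le g_i\le1$, and $\log g_i$ has bounded Lipschitz constant. Since $\cD_i$ contains two consecutive integers, there is a constant $c_0>0$ such that
\begin{equation}\label{eq:Gap}
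g_i(\theta)\le1-c_0\qquad\text{whenever }\|\theta\|\ge1/(2q).
\end{equation}
We put
\[G_Y(\theta)=\prod_{q^i<Y}g_i(q^i\theta),\qquad L_Y=\prod_{q^i<Y}\lambda_i.\]
Note that $G_Y$ is non-increasing in $Y$, and that $G_Y\asymp G_{Y'}$ when $Y\asymp Y'$.

The first lemma is a local form of \cite[Lemma 5.1]{MaynardLarge}. Its proof also applies when each $g_i$ is replaced by $g_{i+j}^{s_i}$, for any $j\ge0$ and any bounded exponents $s_i\ge1$, with $\lambda_i$ redefined accordingly.

\begin{lmm}[$L^1$ bound]\label{lmm:L1}
If $\xi\ll1/Y$ then $G_Y(\theta+\xi)\asymp G_Y(\theta)$. If $1\le Z\ll Y$ and $\cI$ is an interval lying within $O(1/Z)$ of $\theta$, then
\[Y\int_{\cI}G_Y(x)\,dx\ll G_Z(\theta)\frac{L_Y}{L_Z}\ll G_Z(\theta)\Bigl(\frac YZ\Bigr)^{\sigma}.\]
The same bounds hold for $\sum_jG_Y(\theta_j)$, for any points $\theta_j\in\cI$ which are $\gg1/Y$ apart.
\end{lmm}
\begin{proof}
The first claim follows from the Lipschitz bound, since $\sum_{q^i<Y}q^i|\xi|\ll1$. For the integral we may assume that $Z\le Y$ are powers of $q$. On $\cI$ we have $G_Z\asymp G_Z(\theta)$, and $G_Y/G_Z$ has period $1/Z$. For any non-negative function $V$ of period $1$,
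\[\int_0^1g_i(x)V(qx)\,dx=\frac1q\int_0^1V(x)\sum_{0\le a<q}g_i\Bigl(\frac{x+a}q\Bigr)dx\le\frac{\lambda_i}q\int_0^1V(x)\,dx.\]
Applying this repeatedly shows that $G_Y/G_Z$ has mean at most $ZL_Y/(YL_Z)$, which gives the bound for the integral. The bound for the sum follows on comparing each term with an integral over an interval of length $\asymp1/Y$.
\end{proof}

The next lemma is the main Fourier estimate of the paper.

\begin{lmm}[Second moment large sieve]\label{lmm:LargeSieve}
For $T,Y\ge1$ and $\epsilon>0$ we have
\[\sum_{t\sim T}\Bigl(\sum_{0\le a<t}G_Y\Bigl(\frac at\Bigr)\Bigr)^2\ll_\epsilon Y^\epsilon\bigl(T+T^3Y^{2\sigma-2}\bigr).\]
\end{lmm}
\begin{proof}
Let $K$ be a power of $q$, to be chosen large in terms of $\epsilon$. Until it is chosen, implied constants are independent of $K$ unless indicated. Decreasing $Y$ by a factor of at most $K$, we may assume that $Y$ is a power of $K$. Define a measure on $(\mathbb{R}/\mathbb{Z})^2$ by
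\[d\mu_Y(\bx)=Y^2G_Y(x_1)G_Y(x_2)\,d\bx.\]
Its total mass is $O(Y^{2\sigma})$. Consider the two lattices in $\mathbb{R}^3$
\begin{align*}
\Gamma_Y(\bx)&=\{(t,\,Y(t\bx-\ba)):\ t\in\mathbb{Z},\ \ba\in\mathbb{Z}^2\},\\
\Gamma'_Y(\bx)&=\{(Y(\ell+\bn\cdot\bx),\,-\bn):\ \ell\in\mathbb{Z},\ \bn\in\mathbb{Z}^2\},
\end{align*}
which depend only on $\bx$ modulo $1$. Let $u_Y(\bx)\ge1$ and $v_Y(\bx)\ge1$ be the Euclidean lengths of their shortest non-zero vectors. The determinants are $Y^2$ and $Y$, and $\Gamma'_Y$ is $Y$ times the dual of $\Gamma_Y$. Hence the cross product of two vectors of $\Gamma_Y$ lies in $Y\Gamma'_Y$, and that of two vectors of $\Gamma_Y'$ lies in $\Gamma_Y$. For linearly independent $\mathbf{z}_1,\mathbf{z}_2$ this gives
\begin{equation}\label{eq:Cross}
|\mathbf{z}_1||\mathbf{z}_2|\ge Yv_Y\quad\text{if }\mathbf{z}_1,\mathbf{z}_2\in\Gamma_Y,\qquad|\mathbf{z}_1||\mathbf{z}_2|\ge u_Y\quad\text{if }\mathbf{z}_1,\mathbf{z}_2\in\Gamma'_Y.
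\end{equation}

\emph{Reduction to shortest vectors.} A lattice with successive minima $m_1,m_2,m_3$ has $O(T/m_1+T^2/(m_1m_2)+T^3/(m_1m_2m_3))$ non-zero vectors of length at most $4T$. By \eqref{eq:Cross}, for $\Gamma_Y(\bx)$ this is
\[\ll\frac T{u_Y(\bx)}+\frac{T^2}{Yv_Y(\bx)}+\frac{T^3}{Y^2}.\]
Each triple $(t,a_1,a_2)$ with $t\sim T$ and $0\le a_1,a_2<t$ supplies such a vector for every $\bx$ in the square $\ba/t+[0,1/Y)^2$, and different triples supply different vectors. This square has measure $\asymp G_Y(a_1/t)G_Y(a_2/t)$. Since $T^2Y^{\sigma-1}$ is the geometric mean of $T$ and $T^3Y^{2\sigma-2}$, it is enough to prove that
\begin{equation}\label{eq:Heights}
\int\frac{d\mu_Y}{u_Y}\ll_\epsilon Y^\epsilon,\qquad\int\frac{d\mu_Y}{v_Y}\ll_\epsilon Y^{\sigma+\epsilon}.
\end{equation}

\emph{Passing from $Y$ to $KY$.} Divide $[0,1)^2$ into squares of side $1/Y$, and let $\cC$ be one of them, with a corner $\bx_0$. Let $\mathbf{y}$ be any point, let $\mathcal{L}$ be any line, and let $U\ge1$. Applying Lemma \ref{lmm:L1} in each coordinate gives $\mu_{KY}(\cC)\ll K^{2\sigma}\mu_Y(\cC)$ and
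\begin{align}
\mu_{KY}\{\bx\in\cC:KY|\bx-\mathbf{y}|\le U\}&\ll U^{2\sigma}\mu_Y(\cC),\label{eq:Ball}\\
\mu_{KY}\{\bx\in\cC:KY\operatorname{dist}(\bx,\mathcal{L})\le U\}&\ll(KU)^{\sigma}\mu_Y(\cC).\label{eq:Strip}
\end{align}
For \eqref{eq:Strip}, note that fixing a suitable one of the two coordinates confines the other to an interval of length $O(U/(KY))$.

We label the vectors of our lattices by the integer triples $(t,\ba)$ or $(\ell,\bn)$. The length of the vector with a given label is non-decreasing in $Y$. At scale $Y$ it changes by at most a bounded factor as $\bx$ moves in $\cC$. In particular $u_Y\asymp u:=u_Y(\bx_0)$ and $v_Y\asymp v:=v_Y(\bx_0)$ on $\cC$. Put
\[c=\frac{1+3\sigma}2,\qquad\text{so that}\qquad\max\Bigl(\frac12,2\sigma\Bigr)<c<1.\]

Let $(t,\ba)$ label a shortest vector of $\Gamma_Y(\bx_0)$, and let $u'(\bx)$ be the length of the vector with this label in $\Gamma_{KY}(\bx)$. If $|t|\ge u/10$ then $u'(\bx)\gg u(1+KY|\bx-\ba/t|)$. If $|t|<u/10$ then $Y|t\bx-\ba|\ge u/2$ throughout $\cC$, so $u'(\bx)\ge Ku/2$. In the first case we sum \eqref{eq:Ball} over dyadic $U$, and in the second we use the bound for $\mu_{KY}(\cC)$. Since $c>2\sigma$, both give
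\[\int_\cC u'(\bx)^{-c}\,d\mu_{KY}\ll u^{-c}\mu_Y(\cC).\]
If $u_{KY}(\bx)<u'(\bx)$, then a shortest vector of $\Gamma_{KY}(\bx)$ has a label linearly independent of the primitive triple $(t,\ba)$. The vector with that label in $\Gamma_Y(\bx_0)$ has length at least $u$ and at most $O(u_{KY}(\bx))$. By \eqref{eq:Cross} we then have $u_{KY}(\bx)^2\gg Yv$. Therefore
\begin{equation}\label{eq:UStep}
\int_\cC u_{KY}^{-c}\,d\mu_{KY}\ll\bigl(u^{-c}+K^{2\sigma}(Yv)^{-c/2}\bigr)\mu_Y(\cC).
\end{equation}

Next let $(\ell,\bn)$ label a shortest vector of $\Gamma'_Y(\bx_0)$, and let $v'(\bx)$ be the corresponding length in $\Gamma'_{KY}(\bx)$. If $|\bn|\ge v/10$ then $v'(\bx)\gg v(1+KY\operatorname{dist}(\bx,\mathcal{L}))$, where $\mathcal{L}$ is the line $\ell+\bn\cdot\bx=0$. Otherwise $v'(\bx)\ge Kv/2$ on $\cC$. Using \eqref{eq:Strip} in the first case, we find that the integral of $1/v'$ over $\cC$ is $O(K^\sigma v^{-1}\mu_Y(\cC))$. If $v_{KY}(\bx)<v'(\bx)$, then \eqref{eq:Cross} gives $v_{KY}(\bx)^2\gg u$ as before. Therefore
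\begin{equation}\label{eq:VStep}
\int_\cC v_{KY}^{-1}\,d\mu_{KY}\ll\bigl(K^\sigma v^{-1}+K^{2\sigma}u^{-1/2}\bigr)\mu_Y(\cC).
\end{equation}

\emph{Iteration.} Put $\psi_Y=Y^{2/3}/u_Y$ and $\chi_Y=Y^{1/3}/v_Y$, and let $I(Y)=\int(\psi_Y^c+\chi_Y)\,d\mu_Y$. We sum \eqref{eq:UStep} and \eqref{eq:VStep} over all squares. Since $2c/3=\sigma+1/3$, we obtain
\[I(KY)\ll K^{\sigma+1/3}\int\bigl(\psi_Y^c+K^{2\sigma}\chi_Y^{c/2}+\chi_Y+K^\sigma\psi_Y^{1/2}\bigr)\,d\mu_Y.\]
Here $K^{2\sigma}\chi_Y^{c/2}\le\chi_Y+O_K(1)$ since $c<2$, and $K^\sigma\psi_Y^{1/2}\le\psi_Y^c+O_K(1)$ since $c>1/2$. Thus
\[I(KY)\le C_1K^{\sigma+1/3}I(Y)+O_K(Y^{2\sigma}),\]
with $C_1$ independent of $K$. Choose $K$ so that $C_1\le K^\epsilon$. As $I(1)\le2$ and $2\sigma<\sigma+1/3$, iteration gives $I(Y)\ll_\epsilon Y^{\sigma+1/3+\epsilon}$. This implies both bounds in \eqref{eq:Heights}, because $u_Y^{-1}\le u_Y^{-c}$.
\end{proof}

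The first bound in the next lemma is essentially \cite[Lemma 5.3]{MaynardLarge}. The second halves the exponent for the frequencies at which $F_{X^{1/2}}$ is large. It does so by using many blocks of digits at once, in the spirit of \cite{Konyagin}.

\begin{lmm}[Hybrid estimate]\label{lmm:Hybrid}
For $Q\ge1$ we have
\begin{equation}\label{eq:Hybrid1}
\sum_{\substack{\theta\in\Theta_X\\Q(\theta)\le Q}}G_X(\theta)\ll Q^{2\sigma}.
\end{equation}
For every $\epsilon>0$ there are an integer $s\ge1$ and a constant $0<\eta<\epsilon$, depending only on $q,\alpha,\epsilon$, such that for $Q\ge1$
\begin{equation}\label{eq:Hybrid2}
\sum_{\substack{\theta\in\Theta_X\\Q(\theta)\le Q}}G_X(\theta)\min\bigl(1,X^\eta F_{X^{1/2}}(\theta)^{2s}\bigr)\ll_\epsilon Q^{\sigma+\epsilon}.
\end{equation}
\end{lmm}
\begin{proof}
We may assume that $Q\le2X^{1/2}$. The $\theta$ attached to a fraction $a/d$ in \eqref{eq:Dirichlet} lie within $Q/(dX)$ of it. By Lemma \ref{lmm:L1} with $Z=dX/Q\ge dX^{1/2}/2$,
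\begin{equation}\label{eq:Dyadic}
\sum_{Q(\theta)\le Q}G_X(\theta)\ll\sum_D\Bigl(\frac QD\Bigr)^\sigma S(D),\qquad S(D)=\sum_{d\sim D}\sum_{\substack{0\le a<d\\(a,d)=1}}G_{DX^{1/2}}\Bigl(\frac ad\Bigr),
\end{equation}
where $D$ runs over the powers of $2$ up to $\min(Q,X^{1/2})$. The fractions in $S(D)$ are $\gg D^{-2}$ apart and $DX^{1/2}\ge D^2$, so Lemma \ref{lmm:L1} gives
\begin{equation}\label{eq:SD}
S(D)\ll L_{D^2}\ll D^{2\sigma}.
\end{equation}
This proves \eqref{eq:Hybrid1}.

At most one of the points $\theta+a/q$ is at distance less than $1/(2q)$ from $\mathbb{Z}$. So by \eqref{eq:Gap}
\[\lambda(r):=\sup_{i,\theta}\sum_{0\le a<q}g_i\Bigl(\theta+\frac aq\Bigr)^r\to1\qquad\text{as }r\to\infty.\]
We claim that there is a constant $0<\epsilon_1<1$ such that $S(D)\ll D^{\sigma+\epsilon}$ for $D\le X^{\epsilon_1}$. Define $h$ by $2^h=4D^2$. Fix an integer $r$ so large that $\lambda(r)^h\ll D^{\epsilon/2}$, and then $\epsilon_1$ so small that $q^{(r+1)h}\le X^{1/2}$. Write $d=d_1d_2$ with $(d_1,q)=1$ and $d_2\mid q^h$, and write $a/d\equiv a_1/d_1+a_2/d_2\Mod1$. With $V_j(\theta)=\prod_{i<h}g_{jh+i}(q^i\theta)$ we have
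\[G_{X^{1/2}}\Bigl(\frac ad\Bigr)\le G_{d_2}\Bigl(\frac ad\Bigr)\prod_{j=1}^rV_j\Bigl(\frac{q^{jh}a_1}{d_1}\Bigr)\le G_{d_2}\Bigl(\frac{a_1}{d_1}+\frac{a_2}{d_2}\Bigr)\sum_{j=1}^rV_j\Bigl(\frac{q^{jh}a_1}{d_1}\Bigr)^r.\]
By Lemma \ref{lmm:L1}, the first factor on the right sums to $O(D^\sigma)$ over $a_2$. Multiplication by $q^{jh}$ permutes the reduced fractions with denominator $d_1$, and the fractions with $d_1<2D$ are at least $q^{-h}$ apart. So Lemma \ref{lmm:L1}, applied to $V_j^r$, shows that the second factor sums to $O(\lambda(r)^h)$ over $a_1$ and $d_1$. There are $O(D^{\epsilon/2})$ choices of $d_2$, and the claim follows. By \eqref{eq:Dyadic}, it gives \eqref{eq:Hybrid2} for $Q\le X^{\epsilon_1}$, whatever the values of $s$ and $\eta$.

For $Q>X^{\epsilon_1}$ we take $\eta=\epsilon\epsilon_1/3$ and choose $s$ with $\lambda(2s)\le q^\eta$. Replace $g_i$ by $g_i^{2s}$ for those $i$ with $q^i<X^{1/2}$. The new $G_X$ majorizes the old $G_XF_{X^{1/2}}^{2s}$, and it still satisfies \eqref{eq:Dyadic}. The first inequality of \eqref{eq:SD} now gives
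\[S(D)\ll X^\eta\max(1,D^2/X^{1/2})^\sigma\le X^\eta D^\sigma.\]
Hence the sum in \eqref{eq:Hybrid2} is $\ll X^{2\eta}Q^\sigma\log X\ll Q^{\sigma+\epsilon}$.
\end{proof}

Finally we need a version of \cite[Lemma 5.4]{MaynardLarge}.

\begin{lmm}[$L^\infty$ bound]\label{lmm:LInf}
Let $2\le Q\le X^{1/5}$ and $Q(\theta)\le Q$. If the denominator $d$ in \eqref{eq:Dirichlet} has a prime factor not dividing $q$, then $F_X(\theta)\ll\exp(-c_1k/\log Q)$ for a constant $c_1>0$.
\end{lmm}
\begin{proof}
For $i<k/2$ we have $\|q^i\theta\|\ge1/d-QX^{-1/2}\ge1/(2Q)$. Also $\|qx\|=q\|x\|$ whenever $\|x\|<1/(2q)$. So every run of $\lceil\log Q/\log q\rceil$ consecutive indices $i<k/2$ contains one with $\|q^i\theta\|\ge1/(2q)$. Now apply \eqref{eq:Gap}.
\end{proof}

\section{Minor arcs}
For a trigonometric polynomial $P(\theta)=\sum_hc_he(-h\theta)$ we put $\nu_P(n)=\sum_hc_h\nu(n-h)$, so that $\hat\nu_P=P\hat\nu$ on $\Theta_X$. The following lemma will dispose of all but a few frequencies.

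\begin{lmm}\label{lmm:Minor}
Let $MN=X$ with $X^\alpha\le N\le\min(X^{1/2},X^\beta)$. Let $P$ have degree at most $X^{(1+\sigma)/2}$, and suppose that
\[|P(\theta)|F_{X^{1/2}}(\theta)\le\Delta\,G_{X^{1/2}}(\theta)\qquad\text{for all }\theta\in\mathbb{R}.\]
Then for any $|a_m|,|b_n|\le1$ and $\epsilon>0$,
\[\sum_{m\le2M}\sum_{n\le2N}a_mb_n\nu_P(mn)\ll_\epsilon\Delta X^{1+\epsilon}.\]
\end{lmm}
\begin{proof}
Let $Y=q^\ell$ be the least power of $q$ which is at least $M^{1/(1-\sigma)}$, and put $M'=\lceil4M\rceil$ and $R=\lfloor Y/M'\rfloor$. Since $X^{1/2}\le M\le X^{1-\alpha}$ and $\sigma<\alpha$, we have
\[X^{(1+\sigma)/2}\le Y\le X/q^2,\qquad R\le N,\qquad R^{1-\sigma}\asymp M^\sigma.\]
The function $x(1-x)/(1-2x)$ is increasing on $[0,1/3]$, so the hypothesis $N\le X^\beta$ implies $M\ge X^{\sigma(1-\sigma)/(1-2\sigma)}$. Hence
\begin{equation}\label{eq:ZeroTerm}
(XY)^\sigma\ll M.
\end{equation}

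\emph{Separating the leading digits.} Let $\varphi_0(y)=\prod_{i<\ell}\nu_i(y_i)$ for $0\le y<Y$, and $\varphi_0(y)=0$ for all other integers $y$. Let $\nu^+(z)=\prod_{\ell+2\le i<k}\nu_i(z_{i-\ell-2})$, regarded as a function of period $X/(q^2Y)$. It is non-negative and has mean $1$. Writing $d=d_0+d_1q$ for the two digits in between, we have
\[\nu(x)=\sum_{0\le d<q^2}\nu_\ell(d_0)\nu_{\ell+1}(d_1)\sum_{z\in\mathbb{Z}}\nu^+(z)\,\varphi_0(x-dY-q^2Yz).\]
The same formula holds for $\nu_P$, with $\varphi_0$ replaced by $\varphi(y)=\sum_hc_h\varphi_0(y-h)$. This function is supported on $[-Y,2Y]$. It is therefore enough to fix $d$ and prove the lemma with $\nu_P$ replaced by
\[\Psi(x)=\sum_{z\in\mathbb{Z}}\nu^+(z)\,\varphi(x-dY-q^2Yz).\]
Define also
\[\Phi(x)=\sum_{z\in\mathbb{Z}}\varphi(x-dY-q^2Yz),\qquad\Omega(x)=\nu^+\Bigl(\Bigl\lfloor\frac{x+(2-d)Y}{q^2Y}\Bigr\rfloor\Bigr).\]
Suppose that $|x-x_0|\le Y$ and $\varphi(x-dY-q^2Yz)\ne0$. Then $x_0+(2-d)Y-q^2Yz$ lies in $[0,5Y]\subset[0,q^2Y)$, and so $\nu^+(z)=\Omega(x_0)$. This proves the exact identity
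\begin{equation}\label{eq:Carry}
\Psi(x)=\Omega(x_0)\Phi(x)\qquad\text{whenever }|x-x_0|\le Y.
\end{equation}
The functions $\Phi$ and $\Psi$ have periods $q^2Y$ and $X$. For $\gamma\in\Theta_{q^2Y}$ and $\theta\in\Theta_X$, their Fourier coefficients satisfy
\begin{equation}\label{eq:Coefficients}
\begin{split}
|\hat\Phi(\gamma)|&=q^{-2}|P(\gamma)|F_Y(\gamma)\le\Delta G_Y(\gamma),\\
|\hat\Psi(\theta)|&=q^{-2}|P(\theta)|F_Y(\theta)\prod_{\ell+2\le i<k}f_i(q^i\theta)\ll\Delta G_X(\theta).
\end{split}
\end{equation}

\emph{Cauchy's inequality.} Cover $[1,2N]$ by disjoint blocks $\cI\subseteq[1,3N]$ of $R$ consecutive integers, and let $n_\cI$ be the first element of $\cI$. Put $b_n=0$ for $n>2N$, and put $W(m)=\max(0,1-|m|/M')$. By \eqref{eq:Carry},
\[\Psi(mn)=\Omega(mn_\cI)\Phi(mn)\qquad\text{for }n\in\cI,\ |m|\le M'.\]
Since $\Omega\ge0$, and $W(m)\ge1/2$ for $1\le m\le2M$, we obtain
\[\Bigl|\sum_{m\le2M}\sum_{n\le2N}a_mb_n\Psi(mn)\Bigr|^2\le2S_1S_2,\]
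where
\[S_1=\sum_\cI\sum_{m\le2M}\Omega(mn_\cI),\qquad S_2=\sum_\cI\sum_{m\in\mathbb{Z}}W(m)\Omega(mn_\cI)\Bigl|\sum_{n\in\cI}b_n\Phi(mn)\Bigr|^2.\]
The function $\Omega$ has period $X$ and mean $1$, and is constant on successive blocks of length $q^2Y$. So in $S_1$ we have $\Omega(mn_\cI)\le\Omega(mn)+\Omega(mn-Y)$ for each $n\in\cI$. Averaging over $n\in\cI$ and using the divisor bound gives
\begin{equation}\label{eq:S1}
S_1\le\frac1R\sum_{x\le6X}\tau(x)\bigl(\Omega(x)+\Omega(x-Y)\bigr)\ll\frac{X^{1+\epsilon}}R.
\end{equation}

In $S_2$ we expand the square and recombine $\Omega$ with one of the two factors $\Phi$. This gives
\begin{align*}
S_2&\le\sum_{n\le3N}\sum_{|r|<R}\Bigl|\sum_{m\in\mathbb{Z}}W(m)\Psi(mn)\overline{\Phi(m(n+r))}\Bigr|\\
&\le\sum_{\theta\in\Theta_X}\sum_{\gamma\in\Theta_{q^2Y}}|\hat\Psi(\theta)\hat\Phi(\gamma)|\sum_{n\le3N}\sum_{|r|<R}\cK_{M'}\bigl(n(\theta-\gamma)-r\gamma\bigr).
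\end{align*}
Fix a non-negative Schwartz function $V$ which is at least $1$ on $[-3,3]$ and whose Fourier transform is supported on $[-1,1]$. As $\cK_{M'}\ge0$, we may insert the weight $V(n/N)V(r/R)$ and sum over all $n,r\in\mathbb{Z}$. We then expand $\cK_{M'}(x)=\sum_tW(t)e(tx)$ and apply Poisson summation in $n$ and in $r$. With \eqref{eq:Coefficients} this gives
\[S_2\ll\Delta^2NR\sum_{0\le t<M'}E(t),\qquad E(t)=\sum_{\substack{\gamma\in\Theta_{q^2Y}\\\|t\gamma\|\le1/R}}G_Y(\gamma)\sum_{\substack{\theta\in\Theta_X\\\|t(\theta-\gamma)\|\le1/N}}G_X(\theta).\]

\emph{The sum over $t$.} By Lemma \ref{lmm:L1} and \eqref{eq:ZeroTerm} we have $E(0)\ll(XY)^\sigma\ll M$. Now let $t\ge1$. Modulo $1$, each $\gamma$ in $E(t)$ is within $1/(tR)$ of some $a/t$, and each $\theta$ is within $1/(tN)$ of some $\gamma+b/t$. By Lemma \ref{lmm:L1} and the inequality $R\le N$, the sum over $\theta$ is
\[\ll\Bigl(\frac X{tN}\Bigr)^\sigma\sum_{0\le b<t}G_{tN}\Bigl(\gamma+\frac bt\Bigr)\ll\Bigl(\frac Mt\Bigr)^\sigma\sum_{0\le b<t}G_{tR}\Bigl(\frac bt\Bigr).\]
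Since $Y/R\asymp M$, Lemma \ref{lmm:L1} gives the same bound for the remaining sum over $\gamma$. Thus for $1\le T\le M'$, Lemma \ref{lmm:LargeSieve} yields
\begin{align*}
\sum_{\substack{t\sim T\\t<M'}}E(t)&\ll\Bigl(\frac MT\Bigr)^{2\sigma}\sum_{t\sim T}\Bigl(\sum_{0\le a<t}G_{TR}\Bigl(\frac at\Bigr)\Bigr)^2\\
&\ll X^\epsilon\Bigl(\frac MT\Bigr)^{2\sigma}T\bigl(1+T^{2\sigma}R^{2\sigma-2}\bigr)\ll X^\epsilon M^{2\sigma}T^{1-2\sigma}.
\end{align*}
Summing over dyadic $T$, we find that $S_2\ll\Delta^2RX^{1+\epsilon}$. Together with \eqref{eq:S1} this proves the lemma.
\end{proof}

\section{Major arcs}
In this section $H=q^J$ satisfies $\log X\le H\le(\log X)^{O(1)}$, and $w=\nu-\nu^\flat$. From the definition,
\begin{equation}\label{eq:Flat}
\nu^\flat(n)=\sum_{0\le a<H}\sum_{|b|<H}\Bigl(1-\frac{|b|}H\Bigr)\hat\nu\Bigl(\frac aH+\frac bX\Bigr)e\Bigl(n\Bigl(\frac aH+\frac bX\Bigr)\Bigr).
\end{equation}
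The frequencies here are distinct modulo $1$. So both $|\hat\nu^\flat|$ and $|\hat w|$ are at most $F_X$ on $\Theta_X$, and $\hat\nu^\flat$ is supported on fewer than $2H^2$ points.

\begin{lmm}\label{lmm:MajorError}
Suppose that $Q_0\ge2$ and $Q_0^4\le2^J$. Then
\[\sum_{\substack{\theta\in\Theta_X\\Q(\theta)\le Q_0}}|\hat w(\theta)|\ll\frac1{Q_0}.\]
\end{lmm}
\begin{proof}
There are $O(Q_0^2)$ terms, and $Q_0\le(\log X)^{O(1)}$. If the denominator $d$ attached to $\theta$ has a prime factor not dividing $q$, then $\hat w(\theta)\ll Q_0^{-3}$ by Lemma \ref{lmm:LInf}. Otherwise $d\mid H$, because $d\le2^J$. Then $\theta\equiv a/H+b/X\Mod1$ for integers $a,b$ with $|b|\le Q_0$, and \eqref{eq:Flat} gives $|\hat w(\theta)|\le Q_0/H\le Q_0^{-3}$.
\end{proof}

\begin{lmm}\label{lmm:PrimeMajor}
For every $A>0$ we have
\[\sum_{n<X}\Lambda(n)\nu^\flat(n)=\kappa X+O_A\Bigl(\frac X{(\log X)^A}\Bigr).\]
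\end{lmm}
\begin{proof}
For $|b|<H$, the Siegel--Walfisz theorem and partial summation give
\[\sum_{n<X}\Lambda(n)e\Bigl(n\Bigl(\frac aH+\frac bX\Bigr)\Bigr)=\frac{X\mathbf{1}_{b=0}}{\phi(H)}\sum_{\substack{0\le c<H\\(c,q)=1}}e\Bigl(\frac{ac}H\Bigr)+O\Bigl(\frac X{H^2(\log X)^A}\Bigr).\]
We insert this in \eqref{eq:Flat} and sum over $a$. The main term is
\[\frac H{\phi(H)}\sum_{\substack{n<X\\(n,q)=1}}\nu(n)=\kappa X.\qedhere\]
\end{proof}

The sieve requires a cruder form of this for other functions.

\begin{lmm}\label{lmm:SieveMajor}
Let $\rho$ be a bounded non-negative function supported on integers coprime to $q$, and let $I\ge0$ be a constant. Suppose that
\[\sum_{\substack{n\in\cI\\n\equiv c\Mod H}}\rho(n)=(I+o(1))\frac{X/H^4}{\phi(H)\log X},\]
uniformly for $(c,q)=1$ and intervals $\cI\subseteq[X/H^4,X)$ of length $X/H^4$. Then
\[\sum_{n<X}\rho(n)\nu^\flat(n)=(\kappa I+o(1))\frac X{\log X}.\]
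\end{lmm}
\begin{proof}
By \eqref{eq:Flat} we have $\nu^\flat\le2H^2$, so the terms $n<X/H^4$ contribute $O(X/H^2)$. Also $\nu^\flat$ varies by $O(1/H)$ on each progression in the hypothesis. Since $\nu^\flat\ge0$, splitting the other terms into such progressions shows that the sum is
\[\frac{I+o(1)}{\log X}\cdot\frac H{\phi(H)}\sum_{\substack{n<X\\(n,q)=1}}\nu^\flat(n)+o\Bigl(\frac X{\log X}\Bigr).\]
The functions $\nu^\flat$ and $\nu$ have the same sum over each residue class modulo $H$ in $[0,X)$, which gives the result.
\end{proof}

\section{Proof of Theorems \ref{thrm:Bilinear} and \ref{thrm:Asymptotic}}\label{sec:Proofs}
\begin{proof}[Proof of Theorem \ref{thrm:Bilinear}]
Let $C$ be the constant of Lemma \ref{lmm:OneFrequency} and put $Q_0=(\log X)^{6(A+C)}$. If $B$ is large enough then Lemma \ref{lmm:MajorError} applies.

We expand $w$ in its Fourier series. By Lemma \ref{lmm:Linear}, the left side of \eqref{eq:TypeI} is
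\[\ll\log X\sum_{\theta\in\Theta_X}|\hat w(\theta)|\Bigl(\frac X{Q(\theta)}+X^{1-\alpha}\Bigr).\]
We use Lemma \ref{lmm:MajorError} for $Q(\theta)\le Q_0$, and \eqref{eq:Hybrid1} in dyadic ranges for $Q_0<Q(\theta)\le2X^{1/2}$. The result is $\ll X(Q_0^{2\sigma-1}+X^{\sigma-\alpha})\log X$, which proves \eqref{eq:TypeI}.

For \eqref{eq:TypeII} we may assume that $N\le M$. Fix $0<\epsilon<\min(\alpha-\sigma,\sigma/2)$ and let $s,\eta$ be given by Lemma \ref{lmm:Hybrid}. Write $F=F_{X^{1/2}}$, and put
\[L=\lfloor X^\eta\rfloor,\qquad P=(1-F^{2s})^L,\qquad\Delta=L^{-\delta/(2s)}.\]
Since $F^2$ is a trigonometric polynomial of degree less than $qX^{1/2}$, the function $P$ is a trigonometric polynomial of degree at most $X^{(1+\sigma)/2}$. We have
\[0\le1-P\le\min(1,X^\eta F^{2s}),\qquad PF\le F^\delta e^{-LF^{2s}}G_{X^{1/2}}\le\Delta G_{X^{1/2}},\]
where we used that $y^ce^{-y}\le1$ for $y\ge0$ and $0<c\le1$. Now decompose
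\[\hat w=P\hat\nu-P\hat\nu^\flat+(1-P)\hat w.\]
Note that $\Delta\ll X^{-\eta\delta/(2s)}$. By Lemma \ref{lmm:Minor} and the divisor bound, the first term contributes $O(\Delta^{1/2}X)$ to \eqref{eq:TypeII}. The second term is bounded by $\Delta$ and supported on $O(H^2)$ points, so it contributes $O(\Delta H^2X(\log X)^C)$. By Lemma \ref{lmm:OneFrequency}, the third term contributes
\[\ll X(\log X)^C\sum_{\theta\in\Theta_X}(1-P(\theta))|\hat w(\theta)|\bigl(X^{-\alpha/2}+Q(\theta)^{-1/2}\bigr).\]
Using Lemma \ref{lmm:MajorError} for $Q(\theta)\le Q_0$, and \eqref{eq:Hybrid2} in dyadic ranges otherwise, we bound this by
\[\ll X(\log X)^C\bigl(Q_0^{-1}+X^{(\sigma+\epsilon-\alpha)/2}+Q_0^{\sigma+\epsilon-1/2}\bigr).\]
Since $\sigma+\epsilon<\alpha\le1/3$, all three contributions are $O(X(\log X)^{-A})$.
\end{proof}

When applying \eqref{eq:TypeII} we will meet conditions such as $uv<z$ or $u<v$, where $u$ and $v$ are positive integers of size $O(X)$, determined by the variables grouped into $m$ and into $n$ respectively. These are removed in the standard way. After moving the boundary to a half-integer, such a condition reads $y>1$ with $X^{-3}\le|\log y|\le3\log X$, and Perron's formula gives
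\[\mathbf{1}_{y>1}=\frac1{2\pi}\int_{-X^5}^{X^5}\frac{y^{c+it}}{c+it}\,dt+O(X^{-2}),\qquad c=\frac1{\log X}.\]
The error is harmless, because $|w(n)|\le\sum_{\theta}F_X(\theta)\ll X^{\sigma}$. So each such condition costs only a factor $O(\log X)$.

\begin{proof}[Proof of Theorem \ref{thrm:Asymptotic}]
We apply Theorem \ref{thrm:Bilinear} with $\alpha=1-1/\sqrt2$, for which $\beta=1/2$, and with $A+3$ in place of $A$. Vaughan's identity \cite[Chapter 24]{Davenport}, with both parameters equal to $X^{1/3}$, gives
\begin{multline*}
\sum_{n<X}\Lambda(n)w(n)\ll X^{1/3+\sigma}+\log X\sum_{m\le X^{2/3}}\max_{y\le X/m}\Bigl|\sum_{n\le y}w(mn)\Bigr|\\
+\Bigl|\sum_{\substack{m,n>X^{1/3}\\mn<X}}\Lambda(m)b_nw(mn)\Bigr|
\end{multline*}
for certain $|b_n|\le\tau(n)$. The second term is covered by \eqref{eq:TypeI}. We split the third into $O(\log X)$ sums with $n\sim N$ and $m\le X/N$, where $X^{1/3}\le N\le X^{2/3}$. After removing the condition $mn<X$, each is covered by \eqref{eq:TypeII}. Thus $\sum_{n<X}\Lambda(n)w(n)\ll X(\log X)^{-A}$. The theorem follows from Lemma \ref{lmm:PrimeMajor} on multiplying by $\#\cA/X$.
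\end{proof}

\section{Modifications for Theorem \ref{thrm:Lower}}
We now take $\alpha=5/16=30/96$, so that $\beta=41/96$, and let $A$ be a large absolute constant. We replace Vaughan's identity by Harman's sieve \cite[Chapter 3]{Harman}. Put $Z=X^{1/96}$ and $z=Z^{11}$. Let $\rho(n,y)$ be $1$ if $n$ is a positive integer with no prime factor less than $y$, and $0$ otherwise. Call a function $f$ \emph{negligible} if
\[\sum_{n<X}f(n)w(n)\ll\frac X{(\log X)^2}.\]
By \eqref{eq:TypeII} and the remarks in Section \ref{sec:Proofs}, a sum over factorizations of $n$ of the type appearing below is negligible if a specified product of the factors lies in
\begin{equation}\label{eq:Range}
[Z^{30},Z^{41}]\cup[Z^{55},Z^{66}].
\end{equation}

\begin{lmm}\label{lmm:Fundamental}
Let $c_m$ be bounded and supported on integers $m\le Z^{55}$ with $\rho(m,z)=1$. Then $\sum_mc_m\rho(n/m,z)$ is negligible.
\end{lmm}
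\begin{proof}
The function equals $\sum_{mdr=n}c_m\mu(d)$, where $d$ runs over products of distinct primes less than $z$. The product $md$ determines $m$ and $d$, so the terms with $md\le Z^{55}$ are negligible by \eqref{eq:TypeI}. In each other term, multiply $m$ by the prime factors of $d$ in decreasing order until the product first exceeds $Z^{55}$. This gives a unique factorization $d=d_1d_2$ such that, if $p$ is the least prime factor of $d_1$, then $md_1/p\le Z^{55}<md_1$ and all prime factors of $d_2$ are less than $p$. In particular $md_1\le Z^{66}$. The pairs $(m,d_1)$ and $(d_2,r)$ are linked only by the last condition and by $md_1d_2r<X$. So these terms are negligible by \eqref{eq:Range}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thrm:Lower}]
Write $p_j=Z^{u_j}$. Two applications of Buchstab's identity give
\begin{equation}\label{eq:Buchstab}
\rho(n,X^{1/2})=\rho(n,z)-\sum_{11\le u_1<48}\rho\Bigl(\frac n{p_1},z\Bigr)+\sum_{11\le u_2<u_1<48}\rho\Bigl(\frac n{p_1p_2},p_2\Bigr).
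\end{equation}
The first two terms are negligible by Lemma \ref{lmm:Fundamental}. So is the part of the last sum in which $p_1$ or $p_1p_2$ lies in \eqref{eq:Range}. The rest of the region $11\le u_2<u_1<48$ consists of four pieces:
\begin{align*}
\cR_0&:\ u_1+u_2<30,&\cR_1&:\ u_1<30,\quad41<u_1+u_2<55,\\
\cR_2&:\ u_1>41,\quad u_1+u_2<55,&\cR_3&:\ u_1>41,\quad u_1+u_2>66.
\end{align*}
On $\cR_0$ we apply Buchstab's identity twice more:
\begin{multline*}
\rho\Bigl(\frac n{p_1p_2},p_2\Bigr)=\rho\Bigl(\frac n{p_1p_2},z\Bigr)-\sum_{11\le u_3<u_2}\rho\Bigl(\frac n{p_1p_2p_3},z\Bigr)\\
+\sum_{11\le u_4<u_3<u_2}\rho\Bigl(\frac n{p_1p_2p_3p_4},p_4\Bigr).
\end{multline*}
Here $u_1+u_2+u_3<45$, so Lemma \ref{lmm:Fundamental} applies to the first two terms. In the third we have $u_2+u_3+u_4\ge33$ and $u_1+\dots+u_4<60$. By \eqref{eq:Range} it is negligible outside the region $\cR_4$ where $u_2+u_3+u_4>41$ and $u_1+\dots+u_4<55$. These inequalities force $u_1<14$ and then $u_4>13$, so $\cR_4\subseteq[13,14]^4$.

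Let $\rho^+(n)\ge0$ be the total contribution of $\cR_1,\cR_2,\cR_3$ and $\cR_4$. We have shown that $\rho(n,X^{1/2})-\rho^+(n)$ is negligible. Since $\nu\ge0$,
\begin{equation}\label{eq:Minorant}
\sum_{n<X}\rho(n,X^{1/2})\nu(n)\ge\sum_{n<X}\bigl(\rho(n,X^{1/2})-\rho^+(n)\bigr)\nu^\flat(n)+O\Bigl(\frac X{(\log X)^2}\Bigr).
\end{equation}
By the Siegel--Walfisz theorem and partial summation, $\rho(n,X^{1/2})$ satisfies the hypothesis of Lemma \ref{lmm:SieveMajor} with $I=1$, and $\rho^+$ satisfies it with $I=I_1+I_2+I_3+I_4$, where
\begin{align*}
I_j&=96\int_{\cR_j}\omega\Bigl(\frac{96-u_1-u_2}{u_2}\Bigr)\frac{du_1\,du_2}{u_1u_2^2}\qquad(j=1,2,3),\\
I_4&=96\int_{\cR_4}\omega\Bigl(\frac{96-u_1-\dots-u_4}{u_4}\Bigr)\frac{du_1\cdots du_4}{u_1u_2u_3u_4^2}.
\end{align*}
(The terms $n=p_1p_2\ge X/H^4$ are absorbed by the $o(1)$, since they have $X^{1/2}/H^2\le p_1<X^{1/2}$.) Here $\omega$ is Buchstab's function. It vanishes for $u<1$, equals $1/u$ on $[1,2]$, and is less than $0.57$ for $u\ge2$.

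On $\cR_1$ and $\cR_2$ the argument of $\omega$ exceeds $41/27.5$, so $\omega<0.68$. Enlarging $\cR_1$ to the region $41-u_1<u_2<u_1<30$, we obtain
\[I_1\le0.68\cdot96\int_{41/2}^{30}\Bigl(\frac1{41-u}-\frac1u\Bigr)\frac{du}u=0.68\cdot96\Bigl(\frac{\log(30/11)-2}{41}+\frac1{30}\Bigr)<0.6.\]
The region $\cR_2$ is a triangle of area $9/2$, so
\[I_2\le0.68\cdot\frac92\cdot\frac{96}{41\cdot11^2}<0.06.\]
In $I_3$ we may assume that $u_1+2u_2\le96$, which leaves a region of area $\int_{41}^{48}(u/2-18)\,du<30$. There the argument of $\omega$ lies in $[1,2]$, so the integrand is the reciprocal of
\[u_1u_2(96-u_1-u_2)\ge30u_1(66-u_1)\ge30\cdot48\cdot18.\]
Hence $I_3\le96/(48\cdot18)<0.12$. Finally $I_4\le96/13^5<0.001$.

Thus $I_1+\dots+I_4<0.79$, and the right side of \eqref{eq:Minorant} is at least $(0.21\kappa+o(1))X/\log X$. The left side is at most $(X/\#\cA)(1+\#\{p\in\cA\})$. This proves the lower bound.

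For the upper bound, $\rho(n,z)$ is negligible and satisfies the hypothesis of Lemma \ref{lmm:SieveMajor} with $I=(96/11)\omega(96/11)$. Therefore
\[\#\{p\in\cA\}\le z+\frac{\#\cA}X\sum_{n<X}\rho(n,z)\nu(n)\ll\frac{\#\cA}{\log X}.\qedhere\]
\end{proof}

\end{document}
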